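\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_{q}}

\begin{document}
\allowdisplaybreaks\frenchspacing

\title[A summable homoclinic point for the Heisenberg group]{Homoclinic points for the discrete Heisenberg group: A short proof of summability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
G\"oll, Schmidt and Verbitskiy obtained a summable homoclinic point for a nonexpansive action of the discrete Heisenberg group by showing that the formal inverse of $2-x-y$ becomes summable when multiplied by $(1-z^{-1})^2$. We prove their theorem, with a better estimate, from one commutation relation and one induction.

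We also recover their equal-entropy symbolic cover, and show that a single factor $1-z^{-1}$ already gives summability.
\end{abstract}

\maketitle

\section{Introduction}

Consider a countable group $\Gamma$ and an element $f=\sum_\gamma f_\gamma\gamma$ of its integer group ring $\Z[\Gamma]$, and put $f^*=\sum_\gamma f_\gamma\gamma^{-1}$. If maps from $\Gamma$ to $\T=\R/\Z$ are written as formal sums, they can be multiplied on either side by elements of $\Z[\Gamma]$. Left multiplication by $\Gamma$ preserves the compact group
\[
X_f=\{t\in\T^\Gamma : tf^*=0\}
\]
and defines the \textit{principal algebraic action} $\alpha_f$ on it. A point $t\in X_f$ is a \textit{summable homoclinic point} if the distances of its coordinates $t_\gamma$ from $0$ have a finite sum. Such points lead to specification properties and symbolic covers (cf. \cite{LS1}, \cite{GSV}).

The action $\alpha_f$ is expansive exactly when $f^*$ has an inverse in $\ell^1(\Gamma,\R)$ (\cite[Theorem 3.2]{DS}), and this inverse, read modulo $1$, is then a summable homoclinic point. Without expansiveness, $f^*$ may still have a formal inverse $w\in\R^\Gamma$, and one looks for a \textit{central multiplier} of $w$, that is, a central $g\in\Z[\Gamma]$ with $gw\in\ell^1(\Gamma,\R)$. This method was developed for $\Gamma=\Z^d$ in \cite{SV} and \cite{LSV}.

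G\"oll, Schmidt and Verbitskiy \cite{GSV} carried it out for $f^*=2-x-y$ over the discrete Heisenberg group $\h$, with $g=(1-z^{-1})^2$. They expand $w$ in $q$-binomial coefficients, and then use the unimodality of these polynomials, their cyclotomic factorisation, the Sylvester--Schur theorem on prime divisors of binomial coefficients, and the $q$-Vandermonde formula. The result is surveyed in \cite[Section 6]{LS2}, and summable homoclinic points for well-balanced elements over more general groups are constructed in \cite[Section 6]{LiS}. The subject is also treated in the thesis \cite{Goll}, whose chapters on homoclinic points we have not been able to consult.

In Section \ref{s:homoclinic} we give a complete proof which needs none of these tools. Interchanging an $x$ and a $y$ that stand $d$ places apart in a word changes its value by $z^{\pm d}$. This produces a factor $1+z^d$, which turns $1-z^d$ into $1-z^{2d}$ without increasing its norm, and an induction does the rest. Exchanging steps of a path is a known device for random walks on nilpotent groups, where Diaconis and Hough \cite{DH} and B\'enard and Breuillard \cite{BB} use it to bound Fourier transforms. Here it is applied directly to $\ell^1$-norms.

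The remaining parts of the paper are supplements, and the proof of the main theorem does not depend on them. Section \ref{s:covers} deduces the symbolic cover of \cite{GSV}, and the Appendix determines all central multipliers of $w$.

\subsection{Notation}
We write $\eta\colon\R^\Gamma\longrightarrow\T^\Gamma$ for coordinatewise reduction modulo $1$, and put $\|v\|_1=\sum_\gamma|v_\gamma|$. Products are convolutions, so that $\|uv\|_1\le\|u\|_1\|v\|_1$.

\subsection{The discrete Heisenberg group}
The group $\h$ has generators $x,y,z$, where $z$ is central and $xy=zyx$. Each of its elements has a unique expression $x^ky^lz^m$, and we call $k+l$ the \textit{degree} of this element. The degree is a homomorphism $\h\longrightarrow\Z$. The centre of $\Z[\h]$ is $\Z[z^{\pm1}]$.

From now on
\[
f=2-x^{-1}-y^{-1},\qquad p=\tfrac12(x+y),\qquad w=\tfrac12\sum_{n\ge0}p^n .
\]
The action $\alpha_f$ is nonexpansive, since every constant configuration is a fixed point in $X_f$. The power $p^n$ has norm $1$ and is supported in degree $n$. Therefore $w$ is a well-defined element of $\R^{\h}$ with $wf^*=f^*w=1$ (it is denoted by ${f^*}^\sharp$ in \cite{GSV}), and
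\begin{equation}\label{eq:norm}
\|gw\|_1=\tfrac12\sum_{n\ge0}\|gp^n\|_1\qquad\text{for every }g\in\Z[z^{\pm1}].
\end{equation}

\subsection{$q$-binomial coefficients}
These are needed only to compare our estimate with that of \cite{GSV}. With $q=z^{-1}$ they are the coefficients in $(x+y)^n=\sum_k\qbinom nk x^ky^{n-k}$. The terms of this sum lie in distinct cosets of the centre, so
\begin{equation}\label{eq:q}
\sum_{k=0}^n\,\biggl\|(1-q)^2\qbinom nk\biggr\|_1=2^n\,\|(1-z^{-1})^2p^n\|_1 .
\end{equation}

\section{Homoclinic points}\label{s:homoclinic}

The following statement contains \cite[Theorems 4.2 and 4.3]{GSV}. It bounds \eqref{eq:q} by $\mathcal O(2^n/n^2)$, where \cite{GSV} has $\mathcal O(2^n\log^2 n/n^2)$.

\begin{theo}\label{t:main}
For every $n\ge0$,
\begin{equation}\label{eq:main}
\|(1-z^{-1})^2p^n\|_1\le\Bigl(\frac{32}{n+11}\Bigr)^2 .
\end{equation}
Consequently $(1-z^{-1})^2w\in\ell^1(\h,\R)$, and $\eta\bigl((1-z^{-1})^2w\bigr)$ is a nonzero summable homoclinic point in $X_f$.
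\end{theo}

We first treat a single factor $1-z^d$, for all $d$ at once. Put
\[
a_d(n)=\|(1-z^d)p^n\|_1,\qquad d\ge1,\enspace n\ge0 .
\]
Since $\|p\|_1=1$, these numbers are at most $2$ and are nonincreasing in $n$.

\begin{lemm}\label{l:key}
For all $d\ge1$ and $n\ge0$ we have $a_d(n)\le\dfrac{16d}{n+6d}$.
\end{lemm}

\begin{proof}
If $u=x^ky^lz^m$, then $xy=zyx$ gives $xuy=z^{k+l+1}yux$. As $p^{d-1}$ is supported in degree $d-1$, it follows that
\begin{equation}\label{eq:swap}
xp^{d-1}y=z^d\,yp^{d-1}x ,
\end{equation}
and hence
\[
4p^{d+1}=(x+y)p^{d-1}(x+y)=xp^{d-1}x+yp^{d-1}y+(1+z^d)\,yp^{d-1}x .
\]
Let $n\ge2d$. Multiply this identity by $(1-z^d)p^{n-d-1}$ and take norms. Since $(1-z^d)(1+z^d)=1-z^{2d}$ and $n-d-1\ge n-2d$, the result is
\begin{equation}\label{eq:rec}
a_d(n)\le\tfrac12\,a_d(n-2d)+\tfrac14\,a_{2d}(n-2d).
\end{equation}

Now use induction on $n$, simultaneously for all $d$. If $n\le2d$, the asserted bound is at least $2$, so it holds. If $n>2d$, then \eqref{eq:rec} and the induction hypothesis give
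\[
a_d(n)\le\frac{8d}{n+4d}+\frac{8d}{n+10d}=\frac{16d\,(n+7d)}{(n+4d)(n+10d)}\le\frac{16d}{n+6d},
\]
because $(n+4d)(n+10d)-(n+6d)(n+7d)=d(n-2d)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $z$ is central, we can give one factor $1-z$ to each half of $p^n$:
\[
\|(1-z^{-1})^2p^n\|_1=\|(1-z)^2p^n\|_1\le a_1(\lfloor n/2\rfloor)\,a_1(\lceil n/2\rceil)\le\Bigl(\frac{32}{n+11}\Bigr)^2 .
\]
By \eqref{eq:norm}, the element $\omega=(1-z^{-1})^2w$ is summable. The point $\eta(\omega)$ lies in $X_f$ because $\omega f^*=(1-z^{-1})^2$ has integer coefficients. It is nonzero because $\omega_{1_{\h}}=\frac12$.
\end{proof}

\begin{rema}
Cutting $p^n$ in half is the group ring form of the $q$-Vandermonde step in \cite{GSV}. Lemma \ref{l:key} replaces all of the combinatorics and number theory preceding that step, which yield $a_1(n)=\mathcal O(\log n/n)$.
\end{rema}

It is stated without proof in \cite[Section 4]{GSV} that $(1-z^{-1})w$ is not summable. This side remark, on which nothing in \cite{GSV} depends, is incorrect. In the Appendix we run the same induction from a better initial bound and obtain the following.

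\begin{theo}\label{t:all}
For $n\ge2$ we have $a_1(n)\le144\,(n+6)^{-3/2}$. An element $g\in\Z[z^{\pm1}]$ is a central multiplier of $w$ if and only if $g(1)=0$.
\end{theo}

\section{Symbolic covers}\label{s:covers}

Let $\omega=(1-z^{-1})^2w$ and $\Sigma_2=\{0,1\}^{\h}$. By Theorem \ref{t:main}, the formula $\xi(v)=\eta(v\omega)$ defines a continuous map on $\Sigma_2$ which commutes with left shifts. Its values lie in $X_f$, since $v\omega f^*=v(1-z^{-1})^2$ is integer-valued.

\begin{theo}[{\cite[Theorem 5.8 and Corollary 5.9]{GSV}}]\label{t:cover}
The map $\xi\colon\Sigma_2\longrightarrow X_f$ is surjective, and $\alpha_f$ has topological entropy $\log2$. Thus $\Sigma_2$ is an equal-entropy symbolic cover of $X_f$.
\end{theo}

In place of the toppling argument of \cite{GSV} we use the Fourier coefficient argument of Hayes \cite{Hayes}, in the form given by Lind and Schmidt \cite[Section 7]{LS3}. The only addition is the cancellation of the multiplier.

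\begin{proof}
The characters of $\T^{\h}$ are $\langle h,t\rangle=\exp(2\pi i\,(th^*)_{1_{\h}})$, $h\in\Z[\h]$, and the annihilator of $X_f$ is $\Z[\h]f$. Let $\nu$ be the uniform Bernoulli measure on $\Sigma_2$. Fix $h\in\Z[\h]\smallsetminus\Z[\h]f$ and put $b=\omega h^*\in\ell^1(\h,\R)$. Then
\begin{equation}\label{eq:fourier}
f^*b=(1-z^{-1})^2h^*\qquad\text{and}\qquad
\int\langle h,\xi(v)\rangle\,d\nu(v)=\prod_{\gamma\in\h}\frac{1+e^{2\pi ib_\gamma}}2 .
\end{equation}

Suppose that $b$ is integer-valued, so that $b\in\Z[\h]$. The ring $\Z[\h]/(1-z^{-1})\cong\Z[\Z^2]$ is an integral domain in which $f^*\ne0$, so the first equation in \eqref{eq:fourier} shows that $1-z^{-1}$ divides $b$. This factor can be cancelled, because a finitely supported $z$-invariant function is zero. Doing this twice gives $h^*\in f^*\Z[\h]$, contrary to the choice of $h$.

Hence $b$ has a noninteger coordinate. The degree is bounded below on the support of $b$, so we may choose $\gamma$ of least degree with $b_\gamma\notin\Z$. Then $2b_\gamma=(f^*b)_\gamma+b_{x^{-1}\gamma}+b_{y^{-1}\gamma}\in\Z$, and the factor at $\gamma$ in \eqref{eq:fourier} vanishes. All nontrivial Fourier coefficients of the measure $\xi_*\nu$ on $X_f$ are therefore zero, so it is Haar measure. The compact set $\xi(\Sigma_2)$ has full measure and must equal $X_f$. In particular, the entropy of $\alpha_f$ is at most $\log2$.

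For the reverse inequality, let $F\subset\h$ be finite and consider the points $\eta(vw)\in X_f$ with $v\in\Sigma_2$ supported in $F$. If $v\ne v'$, and $\gamma\in F$ has least degree among the sites where they differ, then $((v-v')w)_\gamma=\pm\frac12$. So any two of these $2^{|F|}$ points differ by $\frac12$ at some coordinate in $F$. Letting $F^{-1}$ run through a F\o lner sequence shows that the entropy is at least $\log2$.
\end{proof}

\section*{Appendix}

\subsection*{The proof of Theorem \ref{t:all}}

We first improve the trivial bound $a_d(2d)\le2$ by averaging \eqref{eq:swap} over $d$ disjoint pairs of positions. This is an instance of the exchangeable pair estimates of R\"ollin and Ross \cite{RR}, and we give the short argument in full.

Let $s_1,\dots,s_{2d}$ be independent and uniformly distributed on $\{x,y\}$. View $S=s_1\cdots s_{2d}$ as a random element of $\ell^1(\h,\R)$, with expectation $\E S=p^{2d}$. Let $A$ and $B$ count the indices $j\in\{1,\dots,d\}$ for which $(s_j,s_{j+d})$ equals $(x,y)$ and $(y,x)$, respectively. By \eqref{eq:swap},
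\[
\E(AS)=\tfrac14\sum_{j=1}^dp^{j-1}\,xp^{d-1}y\,p^{d-j}=z^d\,\E(BS),
\]
and so
\[
\tfrac d4(1-z^d)p^{2d}=\E\bigl((\tfrac d4-A)S\bigr)-z^d\,\E\bigl((\tfrac d4-B)S\bigr).
\]
Both $A$ and $B$ are binomial with mean $d/4$ and variance $3d/16$. The right-hand side thus has norm at most $2\sqrt{3d/16}$, which gives $a_d(2d)\le\sqrt{12/d}$.

We now show by induction on $n$ that
\[
a_d(n)\le144\,d\,(n+6d)^{-3/2}\qquad\text{whenever } n\ge2d .
\]
For $2d\le n\le6d$ the right-hand side is at least $\sqrt{12/d}$, so the inequality holds by monotonicity. For $n>6d$ we have $n-2d\ge4d$, so the induction hypothesis applies to both terms in \eqref{eq:rec}. It yields
\[
a_d(n)\le72\,d\,\bigl((n+4d)^{-3/2}+(n+10d)^{-3/2}\bigr)=72\,d\,(n+6d)^{-3/2}\,\phi\Bigl(\frac d{n+6d}\Bigr),
\]
where $\phi(r)=(1-2r)^{-3/2}+(1+4r)^{-3/2}$. The function $\phi$ is convex on $[0,\frac1{12}]$, with $\phi(0)=2$ and $\phi(\frac1{12})=(\frac65)^{3/2}+(\frac34)^{3/2}<\frac43+\frac23$. Hence $\phi\le2$ on this interval, and the induction is complete.

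Taking $d=1$ gives the stated estimate, and \eqref{eq:norm} shows that $gw$ is summable whenever $1-z$ divides $g$, that is, whenever $g(1)=0$. Conversely, the coefficients of $gp^n$ add up to $g(1)$. Thus $\|gp^n\|_1\ge|g(1)|$ for every $n$, and the series \eqref{eq:norm} diverges if $g(1)\ne0$. \qed

\subsection*{Remark}
The exponent $3/2$ is the one suggested by classical results, none of which is used above. By unimodality, $\bigl\|(1-q)\qbinom nk\bigr\|_1$ is twice the largest coefficient of $\qbinom nk$, and by the local limit theorem of Tak\'acs \cite{Takacs} this coefficient has order $n^{-3/2}\binom nk$ for $k$ near $n/2$.

\end{document}
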